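\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\allowdisplaybreaks

\newcommand{\e}{\mathcal E}
\newcommand{\es}{\mathcal E^{\mathrm s}}
\newcommand{\F}{\mathcal F}
\newcommand{\Fc}{\mathcal F_{\mathrm c}}
\newcommand{\ls}{\lambda_{\mathrm s}}
\newcommand{\phis}{\phi_{\mathrm s}}
\newcommand{\diam}{\mathrm{diam}_U}

\title{The Dirichlet heat kernel in bounded inner uniform domains:\\
a proof by energy estimates}
\author{Claude}
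\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two-sided Dirichlet heat kernel estimates of
Lierl and Saloff-Coste in bounded inner uniform domains, in their general
version for non-symmetric forms. The upper bound, the lower bound and the
comparison of principal eigenfunctions all come from a differential inequality
for a Gaussian-weighted $L^2$ norm. The inputs are volume doubling, the
Poincar\'e inequality and the interior Harnack inequality. The proof needs no
boundary Harnack principle, Whitney covering or weighted Poincar\'e inequality.
\end{abstract}

\section{Introduction}

The subject of this paper is the heat kernel of a diffusion killed at the
boundary of a rough bounded domain. The idea of measuring this kernel against
the principal eigenfunction goes back to Davies and Simon \cite{DS}. Sharp
bounds were found by Varopoulos \cite{Var} in Lipschitz domains, and by Gyrya
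and Saloff-Coste \cite{GS} in unbounded inner uniform domains. Lierl and
Saloff-Coste \cite{LS} then treated bounded inner uniform domains and operators
with lower order terms. We give a new proof of their theorem.

The method of \cite{GS,LS}, the only route to the theorem that we know of, has
four stages. One proves a scale-invariant boundary Harnack principle
\cite{Aik,LSbhp}. One deduces that $h^2\mu$ is doubling, where $h$ is a positive
solution vanishing at the boundary. A Whitney covering gives a Poincar\'e
inequality for this measure. Finally, the Doob transform is realized as a form
on the inner completion of the domain, and the parabolic Harnack theory is
applied on that new space. Shorter proofs of boundary Harnack principles are
now available, by De Silva and Savin \cite{DSS} and by Hara \cite{Hara}, but
they concern only the first stage. We replace all four by the following three
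observations.

First, the ordinary Poincar\'e inequality, applied at a single scale, bounds
the $L^2$ norm of a function by a small multiple of its energy plus averages
taken away from the boundary (Lemma \ref{lem-net}). This is our only tool for
dealing with the boundary.

Second, let $u$ be the solution issued from a point $x$. Inserting that
inequality into the energy identity for $u$ bounds a Gaussian-weighted $L^2$
norm of $u$ by $\int_K uh\,d\mu$, where $K$ is an interior region of size
$\sqrt t$. The total mass $\int uh\,d\mu$ stays comparable to $h(x)$. So the
weighted norm is not too large, which gives the upper bound. By the
Cauchy--Schwarz inequality it is not too small either, so $K$ must carry a
fixed fraction of the mass, which gives the lower bound.

Third, the same differential inequality controls the change of mass caused by
the lower order terms. We can therefore take $h$ to be the principal
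eigenfunction of the unperturbed form throughout, and the comparison of
eigenfunctions becomes a consequence.

Several of the ideas are borrowed. Playing an $L^2$ norm against a conserved
$L^1$ norm is Nash's method \cite{Nash}. Weighting the $L^1$ norm by an
eigenfunction or a Lyapunov function is the idea of Wang's intrinsic
super-Poincar\'e inequalities \cite{Wang} and of the weighted Nash inequalities
of \cite{BBGM}. Gaussian weights in energy estimates go back to Aronson, and we
turn them into pointwise bounds as Grigor'yan does in \cite{Gri}. Obtaining a
lower bound from an upper bound and conservation of mass is a familiar scheme;
see \cite{BCF}. Exploiting interior balls, with no condition on the complement,
is also a feature of \cite{Aik,Hara}. Our contribution is the scale-by-scale
combination in Section \ref{sec-energy}.

The general statement is Theorem \ref{th-main}. With its two corollaries it
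covers Theorems 1.1, 1.2, 7.9, 7.13 and Corollaries 7.10, 7.12 of \cite{LS}. We
do not revisit the local estimates or the results on unbounded domains in that
paper.

\subsection{Illustrative examples}

Let $U$ be a bounded inner uniform domain in a complete Riemannian manifold
$M$. Write $d_U$ for its inner distance, $\diam$ for its inner diameter,
$\delta$ for the distance to the boundary, and $V(x,r)$ for the volume of a
ball. Let $L=\Delta+Y+V_0$, with $Y$ a smooth vector field and $V_0$ a smooth
function. Denote by $p$ the Dirichlet heat kernel of $L$ in $U$, by $\lambda$
the principal eigenvalue of $-L$, and by $\phi$, $\phis$ the positive principal
eigenfunctions of $-L$ and $-\Delta$. Eigenfunctions are always normalized in
$L^2$. Given points $x_r\in U$ as specified below, set
\begin{equation}\label{Lambda}
\Lambda_t(x)=\frac{\phi(x)}{\phi(x_{\sqrt t})\,V(x,\sqrt t)^{1/2}} .
\end{equation}

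\begin{theorem}[\cite{LS}]\label{th-1}
Suppose that $d_U(x,x_r)\le A\min\{r,1\}$ and $\delta(x_r)\ge a\min\{r,1\}$
for some fixed $a,A>0$. Let $T>0$. There are constants $C,\alpha$ such that:
\begin{enumerate}
\item $C^{-1}\phis\le\phi\le C\phis$ in $U$;
\item each Dirichlet eigenfunction $\psi$ of $-L$, with eigenvalue
$\lambda_\psi$, satisfies $|\psi|\le C(1+|\lambda_\psi|)^\alpha\phi$;
\item for $0<t<T$ and $x,y\in U$,
\[
C^{-1}e^{-Cd_U(x,y)^2/t}\le\frac{p(t,x,y)}{\Lambda_t(x)\Lambda_t(y)}
\le Ce^{-d_U(x,y)^2/8t}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{LS}]\label{th-2}
Suppose that $M$ has non-negative Ricci curvature, $L=\Delta$, and $U$ is
$(c_u,C_u)$-inner uniform. Let $d_U(x,x_r)\le r$ and
$\delta(x_r)\ge2^{-5}c_u\min\{r,\diam\}$. Then, for all $t>0$ and $x,y\in U$,
with $\tau=\min\{t,\diam^2\}$,
\[
C^{-1}e^{-Cd_U(x,y)^2/t}\le
\frac{e^{\lambda t}p(t,x,y)}{\Lambda_\tau(x)\Lambda_\tau(y)}
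\le Ce^{-d_U(x,y)^2/8t}.
\]
For $t\ge\diam^2$, moreover,
\[
\left|\frac{e^{\lambda t}p(t,x,y)}{\phi(x)\phi(y)}-1\right|
\le Ce^{-t/(C\,\diam^2)} .
\]
The constant $C$ depends only on $\dim M$, $c_u$ and $C_u$.
\end{theorem}

\subsection{Organization of the paper}

Sections \ref{sec-space}--\ref{sec-harnack} state the hypotheses, which remain
in force once introduced, and draw their elementary consequences. Section
\ref{sec-energy} contains the main argument. The heat kernel estimates are
read off in Section \ref{sec-hk}.

Unless we say otherwise, positive constants $c,C$ depend only on the constants
$D,C_P,c_u,C_u,H$ introduced below and on an upper bound for $\kappa R$. We
call such constants \emph{structural}. A constant $C_\eta$ may also depend on
$\eta$. We write $f\simeq g$ for $cg\le f\le Cg$.

\section{The underlying space and its geometry}\label{sec-space}

\subsection{Intrinsic and inner distances}

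The setting is that of \cite{LS}. The space $X$ is connected, locally compact,
separable and metrizable, and $\mu$ is a Radon measure of full support. The
norm and inner product of $L^2(\mu)$ are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$. The model form $(\es,\F)$ is a symmetric, strongly
local, regular Dirichlet form with energy measure $\Gamma$. We abbreviate
$\es(f)=\es(f,f)$ and $\Gamma(f)=\Gamma(f,f)$. The intrinsic distance
\[
d(x,y)=\sup\{f(x)-f(y): f\in\F_{\rm loc}(X)\cap C(X),\ d\Gamma(f)\le d\mu\}
\]
is assumed to be a complete metric inducing the topology. Then $(X,d)$ is
geodesic and its closed balls are compact \cite{St1}. Open balls are written
$B(x,r)$, and $V(x,r)=\mu(B(x,r))$.

Fix a bounded domain $U\subset X$. The inner distance $d_U(x,y)$ is the infimum
of the lengths of curves in $U$ from $x$ to $y$. Put
\[
\delta(y)=d(y,X\setminus U),\qquad U_s=\{y\in U:\delta(y)\ge s\}.
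\]
The sets $U_s$, $s>0$, are compact, and $d_U=d$ on each ball
$B(y,\delta(y)/2)$. Let $\Fc(U)$ consist of the elements of $\F$ with compact
support in $U$, and let $\F^0(U)$ be its closure in $\F$.

An $\ell$-Lipschitz function $\psi$ on $(U,d_U)$ belongs to $\F_{\rm loc}(U)$
and satisfies $d\Gamma(\psi)\le\ell^2d\mu$. This is a local statement, for
which see \cite[Theorem 2.1]{KZ}. Consequently, multiplication by a bounded
Lipschitz $\psi$ is continuous on $\F^0(U)$, and the Leibniz rule gives
\begin{equation}\label{leib}
\es(f\psi)=\es(f,f\psi^2)+\int f^2\,d\Gamma(\psi),\qquad f\in\F^0(U).
\end{equation}
The same identity holds when $f$ is locally bounded and
$\psi\in\Fc(U)\cap L^\infty$.

\subsection{Doubling and the Poincar\'e inequality}

Fix $R>0$. We assume that, for $x\in U$, $0<r\le R$ and $f\in\F$,
\[
V(x,2r)\le D\,V(x,r),\qquad
\int_{B(x,r)}|f-f_{B(x,r)}|^2d\mu\le C_Pr^2\int_{B(x,2r)}d\Gamma(f),
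\]
where $f_B$ is the mean of $f$ over $B$.

\begin{lemma}\label{lem-vol}
For $x,y\in U$, $0<r\le R$ and integers $n\ge1$,
\[
V(y,r)\le D^{1+d_U(x,y)/r}V(x,r),\qquad
\mu\{z\in U:d_U(x,z)<nr\}\le D^{4n}V(x,r).
\]
\end{lemma}

\begin{proof}
For the first bound, apply doubling along a curve from $x$ to $y$, in steps of
length at most $r$. For the second, let $A^s$ be the open $s$-neighborhood in
$X$ of a set $A\subset U$. If $\{z_i\}$ is a maximal $r$-separated subset of
$A$, the balls $B(z_i,r/2)$ are disjoint and the balls $B(z_i,2r)$ cover $A^r$.
Hence $\mu(A^r)\le D^2\mu(A^{r/2})$. The sets $A_0=\{x\}$ and
$A_j=\{d_U(x,\cdot)<jr/2\}$ satisfy $A_{j+1}\subset A_j^{r/2}$. So
$\mu(A_{j+1}^{r/2})\le D^2\mu(A_j^{r/2})$, and we iterate.
\end{proof}

\section{Inner uniformity}

\subsection{Interior points and curves}

\begin{definition}
Let $0<c_u<1<C_u$. A curve in $U$ from $x$ to $y$ is \emph{$(c_u,C_u)$-inner
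uniform} if its length is at most $C_ud_U(x,y)$ and each of its points $z$
satisfies $\delta(z)\ge c_u\min\{d_U(x,z),d_U(z,y)\}$. The domain is
\emph{$(c_u,C_u)$-inner uniform} if all pairs of points are joined by such
curves. It is so \emph{up to scale $R$} if $\diam\ge8R$ and all pairs with
$d_U(x,y)<8R$ are joined by such curves.
\end{definition}

We assume that $U$ is $(c_u,C_u)$-inner uniform up to scale $R$, and we set
$\eta_0=c_u/300$.

\begin{lemma}\label{lem-geo}
Let $0<r\le R$ and $0<\eta\le\eta_0$.
\begin{enumerate}
\item For each $x\in U$ there is $x_r\in U$ with $d_U(x,x_r)\le r$ and
$\delta(x_r)\ge c_ur/8$.
\item Any $y,z\in U_{\eta r}$ are joined by a curve in $U_{c_u\eta r/2}$ of
length at most $C(r+d_U(y,z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $y$ with $d_U(x,y)=r$. On an inner uniform curve from $x$ to $y$, take
a point at inner distance $r/2$ from $x$.

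(ii) Go from $y$ to $z$ in at most $1+d_U(y,z)/r$ steps of inner length at most
$r$, and replace each intermediate point $w$ by $w_r$. All the points now lie
in $U_{\eta r}$, and consecutive ones are at most $3r$ apart. Join them by
inner uniform curves. A point of such a curve is either within $\eta r/2$ of an
endpoint, or satisfies $\delta\ge c_u\eta r/2$ by definition.
\end{proof}

From now on $x_r$ is any point as in (i). Since $U_{c_uR/8}$ is compact, (i)
also shows that $\diam<\infty$.

\subsection{Moving the $L^2$ norm away from the boundary}

\begin{lemma}\label{lem-net}
For $0<s\le\eta_0R$ there are finitely many disjoint balls
$B_i=B(y_i,s)\subset U_s$ such that, for all $f\in\F^0(U)$,
\[
\|f\|^2\le Cs^2\es(f)+C\sum_i\frac1{\mu(B_i)}\Big(\int_{B_i}f\,d\mu\Big)^2 .
\]
In particular, $\|f\|^2\le Cs^2\es(f)+C\int_{U_s}f^2d\mu$.
\end{lemma}

\begin{proof}
Let $\{y_i\}$ be a maximal $2s$-separated subset of $U_{2s}$ for the distance
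$d$, and put $r=16s/c_u$. For every $x\in U$ we have $x_r\in U_{2s}$, so the
balls $B_i^*=B(y_i,2r)$ cover $U$. The $B_i$ are disjoint and $17r\le R$, so
doubling shows that the balls $B(y_i,4r)$ have bounded overlap and that
$\mu(B_i^*)\le C\mu(B_i)$. By the Poincar\'e inequality,
\begin{align*}
\int_{B_i^*}f^2d\mu
&\le C\int_{B_i^*}|f-f_{B_i^*}|^2d\mu+C\mu(B_i)f_{B_i}^2\\
&\le Cs^2\int_{B(y_i,4r)}d\Gamma(f)+C\mu(B_i)f_{B_i}^2 .
\end{align*}
Sum over $i$, recalling that $f$ vanishes outside $U$.
\end{proof}

Because the sum is finite and $s$ is arbitrarily small, $\F^0(U)$ embeds
compactly in $L^2$. Hence $\es$ has a lowest Dirichlet eigenvalue $\ls$, with
an eigenfunction $h=\phis\ge0$:
\begin{equation}\label{eig}
h\in\F^0(U),\qquad\|h\|=1,\qquad
\es(h,f)=\ls\langle h,f\rangle\quad\text{for all }f\in\F^0(U).
\end{equation}
The test function $(c_uR/16-d(x_R,\cdot))_+$ shows that $0\le\ls\le C/R^2$.

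\section{Adapted forms}

Let $\e$ be a local bilinear form, continuous on $\F\times\F$, and
\emph{adapted} to $\es$ in the sense of \cite[Definition 4.2]{LS}. Thus
\[
\e=\es+Z+S,
\]
where $S$ is the antisymmetric part of $\e$, and
$Z(f,g)=\frac12(\e(fg,1)+\e(1,fg))$ for bounded $f,g$ of compact support. Note
that $Z(f,g)$ depends only on the product $fg$. Adaptedness also asks that
$\e(fg,1)$ and $\e(1,fg)$ be continuous in $f,g\in\F$, and that
$S(fg,1)+S(f,g)$ obey the Leibniz and chain rules in $f$. These last
requirements matter to us only as hypotheses of Theorem \ref{th-phi}.

\begin{assumptionA}
There is $\kappa\ge0$ such that, for $f\in\F$ and $g\in\Fc(X)\cap L^\infty$
with $fg^2\in\F$,
\begin{align}
|Z(f,f)|&\le2\kappa\|f\|\big(\es(f)+\kappa^2\|f\|^2\big)^{1/2},\label{AZ}\\
|S(f,fg^2)|&\le2\kappa\|fg\|\Big(\int f^2d\Gamma(g)\Big)^{1/2}.\label{AS}
\end{align}
\end{assumptionA}

This is Assumption A of \cite{LS}, with $\kappa^2$ in the role of their
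constant $C_8$. Inequality \eqref{AS} extends to $f\in\F^0(U)$ and bounded
Lipschitz $g$ on $U$. Indeed, if $f\in\Fc(U)\cap L^\infty$ we may cut off $g$
outside the support of $f$, and both sides are continuous in $f$.

The form $(\e,\F^0(U))$ is closed and sectorial. It generates an analytic,
positivity preserving semigroup $P_t$ on $L^2(U)$, with
$\langle\partial_tP_tf,g\rangle=-\e(P_tf,g)$ for $t>0$ and $g\in\F^0(U)$; see
\cite{Ouh} and \cite[Section 4]{LS}. The adjoint semigroup $P_t^*$ is obtained
by changing $S$ to $-S$, which preserves all the hypotheses. We write
$P_t^{\rm s}$ for the semigroup of $(\es,\F^0(U))$.

\section{Harnack inequalities}\label{sec-harnack}

We quote the following special case of the interior parabolic Harnack
inequality. For $\es$ it is proved in \cite{St3}, and for adapted forms in
\cite{LSphi}. For operators on manifolds it is the classical theorem of Moser
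and Aronson--Serrin; see \cite{AS,SC}. It says nothing about the boundary.

\begin{theorem}\label{th-phi}
Let $0\le f\in L^2(U)$, and let $u(t)$ be $P_tf$, $P_t^*f$ or $P_t^{\rm s}f$.
Then $u$ is locally H\"older continuous on $(0,\infty)\times U$, and
\[
u(t,z)\le H\,u(t+s^2,z'),\qquad z,z'\in B(y,s),
\]
whenever $s\le R/2$, $t\ge s^2$ and $B(y,4s)\subset U$. The constant $H$
depends only on $D$, $C_P$, the constants of the form $\e$, and an upper bound
for $\kappa R$.
\end{theorem}

As usual, it follows that $P_t$ has a kernel $p(t,x,y)$ which is continuous on
$(0,\infty)\times U\times U$. Since $P_t^{\rm s}h=e^{-\ls t}h$, it also follows
that $h$ is continuous and positive in $U$.

\begin{lemma}\label{lem-chain}
Let $0<r\le R$, $0<\eta\le\eta_0$ and $y,z\in U_{\eta r}$.
\begin{enumerate}
\item $h(y)\le\exp\big(C_\eta(1+d_U(y,z)/r)\big)\,h(z)$.
\item If $u$ is as in Theorem \ref{th-phi}, $t_1\ge\eta^2r^2$ and
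$r^2/2\le t_2-t_1\le r^2$, then
\[
u(t_1,y)\le\exp\big(C_\eta(1+d_U(y,z)^2/r^2)\big)\,u(t_2,z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the curve of Lemma \ref{lem-geo}(ii), of length $\ell$, into $n$ equal
pieces and apply Theorem \ref{th-phi} to each. This is legitimate when
$\ell/n<s\le c_u\eta r/8$. For (i), take $s=c_u\eta r/8$ and
$n=\lfloor\ell/s\rfloor+1$. For (ii), take $s^2=(t_2-t_1)/n$, with $n$ the
least integer exceeding $2\ell^2/r^2+(8/c_u\eta)^2$.
\end{proof}

\section{The weighted energy technique}\label{sec-energy}

Fix $x\in U$ and put $\rho=d_U(x,\cdot)$. For $t=r^2\in(0,R^2]$ define
\begin{gather*}
W_t=e^{\rho^2/8t},\qquad \Phi_x(t)=\|h/W_t\|^2,\qquad
[f]_t^2=t\,\es(f)+\int\Big(1+\frac{\rho^2}t\Big)f^2d\mu,\\
K_\eta(x,t)=\{y\in U_{\eta r}:\rho(y)\le r/\eta\}.
\end{gather*}
Since $\rho$ is bounded, $W_t$ and $1/W_t$ are bounded and Lipschitz, and
\begin{equation}\label{gradW}
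d\Gamma(\log W_t)\le\frac{\rho^2}{16t^2}\,d\mu .
\end{equation}

\subsection{Three inequalities at a fixed time}

\begin{lemma}\label{lem-core}
For $0<\eta\le\eta_0$ and $f\in\F^0(U)$,
\[
\|f\|^2\le C\eta^2[f]_t^2+\frac{C_\eta}{V(x,r)}
\Big(\int_{K_\eta(x,t)}|f|\,d\mu\Big)^2,
\]
where $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-net} with $s=\eta r$. If $B_i\subset K_\eta(x,t)$, then
$V(x,r)\le C_\eta\mu(B_i)$ by Lemma \ref{lem-vol} and doubling. These balls
account for the last term. On any other $B_i$ we have
$\rho\ge r/\eta-2\eta r\ge r/2\eta$. Together those balls contribute at most
$C\eta^2\int(\rho^2/t)f^2d\mu$.
\end{proof}

The next lemma is an $L^2$ version of Carleson's estimate.

\begin{lemma}\label{lem-carl}
We have $\Phi_x(t)\simeq[h/W_t]_t^2\simeq h(x_r)^2V(x,r)$ and
$0\le t\Phi_x'(t)\le C\Phi_x(t)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem-chain}(i) twice, the second time with the parameter
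$\eta_0$. This gives a structural $b$, independent of $\eta$, such that
\[
h(y)\le C_\eta h(y_r)\le C_\eta e^{b\rho(y)/r}h(x_r),\qquad y\in U_{\eta r}.
\]
By Lemma \ref{lem-vol} we can fix a structural $\beta>b$ with
$\int_Ue^{2(b-\beta)\rho/r}d\mu\le CV(x,r)$. Let $k=he^{-\beta\rho/r}$. By
\eqref{leib} and \eqref{eig},
\[
r^2\es(k)\le(r^2\ls+\beta^2)\|k\|^2\le C\|k\|^2 .
\]
So Lemma \ref{lem-net}, with $s=\eta r$, gives
\[
\|k\|^2\le C\eta^2\|k\|^2+C\int_{U_{\eta r}}k^2d\mu
\le C\eta^2\|k\|^2+C_\eta h(x_r)^2V(x,r).
\]
Choosing $\eta$ with $C\eta^2\le1/2$, we get
$\|k\|^2+r^2\es(k)\le Ch(x_r)^2V(x,r)$. Now $h/W_t=k\,\chi(\rho/r)$ with
$\chi(s)=e^{\beta s-s^2/8}$, and both $(1+s)\chi$ and $\chi'$ are bounded on
$[0,\infty)$. Therefore
\[
\Phi_x(t)\le[h/W_t]_t^2\le Ch(x_r)^2V(x,r).
\]
Conversely, the ball $B(x_r,c_ur/16)$ has measure at least $cV(x,r)$, and
$h/W_t\ge ch(x_r)$ on it. Finally,
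$t\Phi_x'=\frac14\int(\rho^2/t)(h/W_t)^2d\mu\le[h/W_t]_t^2$.
\end{proof}

The last inequality concerns the lower order terms and is not needed when
$\e=\es$.

\begin{lemma}\label{lem-low}
Let $\kappa r\le1$ and $0\le u\in\F^0(U)$. Write $W=W_t$, $f=uW$ and $k=h/W$.
Then
\[
|(Z+S)(u,uW^2)|\le\frac{3\kappa}r[f]_t^2,\qquad
|(Z+S)(u,h)|\le\frac{6\kappa}r[f]_t[k]_t .
\]
\end{lemma}

\begin{proof}
Since $Z$ depends only on the product of its arguments, $Z(u,uW^2)=Z(f,f)$ and
$Z(u,h)=Z(f,k)$. By \eqref{AZ} and polarization, $Z$ has norm at most
$2\kappa/r$ with respect to $[\,\cdot\,]_t$. By \eqref{AS} and \eqref{gradW},
\[
|S(u,uW^2)|\le\frac\kappa{2r}[f]_t^2,\qquad
|S(h,hW^{-2})|\le\frac\kappa{2r}[k]_t^2 .
\]
It remains to show that $|S(h,u)|\le(4\kappa/r)[f]_t[k]_t$. By density we may
assume that $u$ is bounded with compact support in $U$. After rescaling $u$ and
$h$, we may assume that $[f]_t=[k]_t=1$. Put
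\[
g=(u/h+W^{-2})^{1/2},\qquad\text{so that}\qquad u=hg^2-hW^{-2}.
\]
Outside the support of $u$ we have $g=1/W$. Hence \eqref{AS} applies to
$S(h,hg^2)$: approximate $h$ by elements of $\Fc(U)\cap L^\infty$ that equal
$h$ near this support.

We have $\|hg\|^2=\langle f,k\rangle+\|k\|^2\le2$. The chain rule, written with
differentials, gives
\[
h\,dg=\frac1{2gW}\big(h\,d(f/h)-(f+2k)\,d\log W\big),\qquad gW\ge1.
\]
By \eqref{leib} and \eqref{eig},
$\int h^2d\Gamma(f/h)=\es(f)-\ls\|f\|^2\le r^{-2}$. Together with
\eqref{gradW}, this yields
\[
\Big(\int h^2d\Gamma(g)\Big)^{1/2}\le\frac1{2r}+\frac3{8r}\le\frac1r .
\]
Thus $|S(h,u)|\le(2\sqrt2+\frac12)\kappa/r\le4\kappa/r$.
\end{proof}

\subsection{The differential inequality}

For small $\sigma>0$, the \emph{solution issued from $x$} is
\[
u(t)=P_{t-\sigma^2}\big(V(x,\sigma)^{-1}\mathbf 1_{B(x,\sigma)}\big),
\qquad t\ge\sigma^2 .
\]
We use the same name when $P$ is replaced by $P^*$.

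\begin{proposition}\label{prop-key}
There are structural constants $\eta,\epsilon,c_0\in(0,1)$ such that, with
$t_0=c_0R^2$, the following holds for both $P$ and $P^*$ whenever
$\sigma<\min\{\delta(x)/2,\sqrt{t_0}\}$.
\begin{enumerate}
\item If $\sigma^2\le t\le t_0$, then $\|u(t)W_t\|^2\le Ch(x)^2/\Phi_x(t)$.
\item If $\sigma^2/\epsilon\le t\le t_0$, there is $s\in(\epsilon t,t)$ with
$\int_{K_\eta(x,s)}u(s)h\,d\mu\ge ch(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat $P$. We require $\kappa\sqrt{t_0}\le1/240$. No constant in
Steps 1 and 2 depends on $t_0$ otherwise. Put $f=u(t)W_t$ and
\[
F=\|f\|^2\Phi_x,\qquad G=[f]_t^2\,\Phi_x,\qquad
m=\langle u,h\rangle,\qquad q=\int_{K_\eta(x,t)}uh\,d\mu .
\]
These are functions of $t$. Both $F$ and $m$ are continuous on
$[\sigma^2,t_0]$, and $C^1$ for $t>\sigma^2$. Since $u\ge0$ and
$m=\langle f,h/W_t\rangle$, we have
\[
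q^2\le m^2\le F\le G.
\]
On $B(x,\sigma)$, Lemma \ref{lem-chain}(i) gives
$h\simeq h(x)\simeq h(x_\sigma)$. With Lemma \ref{lem-carl}, this shows that
\begin{equation}\label{init}
m(\sigma^2)\simeq h(x),\qquad F(\sigma^2)\le Ch(x)^2 .
\end{equation}

\emph{Step 1: the energy.} By \eqref{leib}, \eqref{gradW} and Lemma
\ref{lem-low},
\begin{align*}
t\frac d{dt}\|f\|^2&=-2t\,\e(u,uW_t^2)-\frac14\int\frac{\rho^2}tf^2d\mu\\
&\le-2t\,\es(f)-\frac18\int\frac{\rho^2}tf^2d\mu+6\kappa\sqrt t\,[f]_t^2
\ \le\ \|f\|^2-\frac1{10}[f]_t^2 .
\end{align*}
Since $t\Phi_x'\le C\Phi_x$, it follows that $(tF)'\le CF-G/10$.

On $K_\eta(x,t)$ we have $W_t\le C_\eta$ and $h(x_{\sqrt t})\le C_\eta h$. So
Lemmas \ref{lem-core} and \ref{lem-carl} give $F\le C\eta^2G+C_\eta q^2$.
Fixing $\eta$ small enough, we obtain
\begin{equation}\label{ode}
(tF)'+\frac G{20}\le Cq^2 .
\end{equation}

\emph{Step 2: the mass.} By \eqref{eig}, $m'=-\ls m-(Z+S)(u,h)$. Recall that
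$\ls\le C/R^2$ and $\kappa\le C/R$. Lemmas \ref{lem-low} and \ref{lem-carl}
then give $|m'|\le C\sqrt G/(R\sqrt t)$, and hence
\[
|(m^2)'|\le\frac CR\,\frac G{\sqrt t}.
\]
Let $m_*$ be the maximum of $m$ on $[\sigma^2,t_0]$. Divide \eqref{ode} by
$\sqrt t$, note that $(\sqrt tF)'\le(tF)'/\sqrt t$, and integrate. By
\eqref{init},
\[
\int_{\sigma^2}^{t_0}\frac G{\sqrt t}\,dt
\le20\,\sigma F(\sigma^2)+C\sqrt{t_0}\,m_*^2\le C\sqrt{t_0}\,m_*^2 .
\]
Therefore $|m(t)^2-m(\sigma^2)^2|\le C\sqrt{c_0}\,m_*^2$. Fix $c_0$ so that
$C\sqrt{c_0}\le1/4$. Then $m_*^2\le\frac43m(\sigma^2)^2$ and
$m^2\ge\frac23m(\sigma^2)^2$. Thus $m\simeq h(x)$ on $[\sigma^2,t_0]$.

\emph{Step 3: conclusion.} Now \eqref{ode} gives $(tF)'\le Ch(x)^2$. With
\eqref{init}, this shows $F\le Ch(x)^2$, which is (i). We also have
$F\ge m^2\ge ch(x)^2$. By \eqref{ode} and the mean value theorem, some
$s\in(\epsilon t,t)$ satisfies
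\[
Cq(s)^2\ge\frac{tF(t)-\epsilon tF(\epsilon t)}{(1-\epsilon)t}
\ge\frac{c-C\epsilon}{1-\epsilon}\,h(x)^2 .
\]
For small $\epsilon$ this is (ii).
\end{proof}

\section{Estimates for the Dirichlet heat kernel}\label{sec-hk}

\subsection{Small times}

\begin{theorem}\label{th-small}
For $0<t\le t_0$ and $x,y\in U$,
\[
c\,e^{-Cd_U(x,y)^2/t}\le
\frac{\sqrt{\Phi_x(t)\Phi_y(t)}}{h(x)h(y)}\,p(t,x,y)
\le C\,e^{-d_U(x,y)^2/8t}.
\]
\end{theorem}

\begin{proof}
Let $u$ be the solution issued from $x$ for $P^*$, and $v$ the solution issued
from $y$ for $P$. The number $J=\langle u(t-s),v(s)\rangle$ does not depend on
$s\in[\sigma^2,t-\sigma^2]$. It is the mean of $p(t-2\sigma^2,\cdot,\cdot)$
over $B(x,\sigma)\times B(y,\sigma)$, so it tends to $p(t,x,y)$ as
$\sigma\to0$. It is therefore enough to bound $J$ for small $\sigma$.

For the upper bound take $s=t/2$. The product of the weights $W_{t/2}$ centered
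at $x$ and at $y$ is everywhere at least $e^{d_U(x,y)^2/8t}$. Apply the
Cauchy--Schwarz inequality and Proposition \ref{prop-key}(i), and note that
$\Phi(t/2)\simeq\Phi(t)$ by Lemma \ref{lem-carl}.

For the lower bound put $r=\sqrt t$. Proposition \ref{prop-key}(ii) provides
$s_1,s_2\in(\epsilon t/4,t/4)$ such that, with $K_1=K_\eta(x,s_1)$ and
$K_2=K_\eta(y,s_2)$,
\[
\int_{K_1}u(s_1)h\,d\mu\ge ch(x),\qquad\int_{K_2}v(s_2)h\,d\mu\ge ch(y).
\]
The sets $K_1,K_2$ lie in $U_{cr}$, within inner distance $Cr$ of $x$ and $y$
respectively. Hence $h\le Ch(x_r)$ on $K_1$, $h\le Ch(y_r)$ on $K_2$, and
$\mu(K_1)\le CV(x,r)$. So there is $z\in K_1$ such that
\[
u(s_1,z)\ge\frac{c\,h(x)}{h(x_r)V(x,r)},\qquad\text{and we have}\qquad
\int_{K_2}v(s_2)\,d\mu\ge\frac{c\,h(y)}{h(y_r)} .
\]
For small $\sigma$ we have $s_1-\sigma^2\ge\epsilon t/8$. Lemma
\ref{lem-chain}(ii) then gives
$u(t-s_2,\cdot)\ge ce^{-Cd_U(x,y)^2/t}u(s_1,z)$ on $K_2$. Taking $s=s_2$ in the
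definition of $J$, we find
\[
J\ge\frac{c\,h(x)h(y)}{h(x_r)h(y_r)V(x,r)}\,e^{-Cd_U(x,y)^2/t}.
\]
By Lemma \ref{lem-vol}, we may replace $V(x,r)$ by $\sqrt{V(x,r)V(y,r)}$ at the
cost of changing $c$ and $C$. Lemma \ref{lem-carl} completes the proof.
\end{proof}

\subsection{Principal eigenfunctions and large times}

So far no constant has involved the diameter. From here on, constants may also
depend on an upper bound for $\diam/R$.

\begin{theorem}\label{th-main}
Let $U$ be a bounded domain that is $(c_u,C_u)$-inner uniform up to scale $R$.
Assume the doubling and Poincar\'e inequalities of Section \ref{sec-space}, and
let $\e$ be an adapted form satisfying Assumption A.
\begin{enumerate}
\item The semigroups $P_t$ and $P_t^*$ have a common simple principal
eigenvalue $e^{-\lambda t}$, and $|\lambda|\le C/R^2$. Their positive
normalized eigenfunctions $\phi,\phi_*$ satisfy $\phi\simeq\phi_*\simeq\phis$.
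\item For $0<t\le R^2$ and $x,y\in U$, with $\Lambda_t$ as in \eqref{Lambda},
\[
c\,e^{-Cd_U(x,y)^2/t}\le\frac{p(t,x,y)}{\Lambda_t(x)\Lambda_t(y)}
\le C\,e^{-d_U(x,y)^2/8t}.
\]
\item There are constants $0<a_1<A_1$ such that, for $t\ge R^2$ and
$x,y\in U$,
\[
a_1\le\frac{e^{\lambda t}p(t,x,y)}{\phi(x)\phi(y)}\le A_1 .
\]
\end{enumerate}
The constants depend only on $c_u,C_u,D,C_P,H$ and on upper bounds for
$\kappa R$ and $\diam/R$.
\end{theorem}

\begin{proof}
For $t_0\le t\le R^2$ we have $W_t\simeq1$, so $\Phi_x(t)\simeq\|h\|^2=1$. By
Theorem \ref{th-small},
\begin{equation}\label{iu}
p(t_0,x,y)\simeq h(x)h(y).
\end{equation}
Thus $P_{t_0}$ is a Hilbert--Schmidt operator with a strictly positive kernel.
By Jentzsch's theorem \cite[Theorem V.6.6]{Sch}, its spectral radius
$e^{-\lambda t_0}$ is a simple eigenvalue of $P_{t_0}$ and of $P_{t_0}^*$, with
positive eigenfunctions $\phi$ and $\phi_*$. Simplicity implies
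$P_t\phi=e^{-\lambda t}\phi$ and $P_t^*\phi_*=e^{-\lambda t}\phi_*$ for all
$t$.

By \eqref{iu}, $\phi\simeq e^{\lambda t_0}\langle\phi,h\rangle h$. Since
$\|\phi\|=\|h\|=1$, we get $\phi\simeq h$, and then $e^{\lambda t_0}\simeq1$.
Likewise $\phi_*\simeq h$. This proves (i). For $t\ge t_0$, positivity and
\eqref{iu} give
\[
p(t,\cdot,y)=P_{t-t_0}\,p(t_0,\cdot,y)\simeq\phi(y)P_{t-t_0}\phi
\simeq e^{-\lambda t}\phi(y)\,\phi ,
\]
which proves (iii).

By (i) and Lemma \ref{lem-carl}, $\Lambda_t(x)\simeq h(x)\Phi_x(t)^{-1/2}$ for
$t\le R^2$. So (ii) is Theorem \ref{th-small} when $t\le t_0$. When
$t_0\le t\le R^2$ it follows from the last display, because then
$\Lambda_t\simeq\phi$ and all the exponential factors are comparable to $1$.
\end{proof}

\begin{remark}
In \cite[Theorem 7.9]{LS}, $\lambda$ is written as the minimum of $\e(f,f)$
over normalized $f$. For non-symmetric forms it has to be read as the principal
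eigenvalue, as in their Theorem 1.1. For example, for $f''+2f'$ on $(0,\pi)$
the minimum is $1$ and the eigenvalue is $2$. That theorem also allows $x,y$ in
the completion of $(U,d_U)$. Since our constants are uniform, the bounds pass
to all limiting values at such points.
\end{remark}

\begin{corollary}\label{cor-conv}
Let $w=\phi_*/(\langle\phi,\phi_*\rangle\phi)$, $\theta=a_1/A_1$ and
$\omega=-R^{-2}\log(1-\theta)$. Then $a_1\le w\le A_1$ and, for $t\ge R^2$,
\[
\left|\frac{e^{\lambda t}p(t,x,y)}{\phi(x)\phi(y)w(y)}-1\right|
\le\frac{e^{-\omega t}}{\theta(1-\theta)^2}.
\]
\end{corollary}

\begin{proof}
This is Doeblin's argument, as in \cite{LS}. The Markov operators
$Q_tg=e^{\lambda t}\phi^{-1}P_t(\phi g)$ preserve the probability measure
$\pi=w\phi^2\mu$. Their density $k_t(x,y)$ with respect to $\pi$ is the
quotient in the statement, and $k_t(\cdot,y)$ has $\pi$-mean $1$. Integrating
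Theorem \ref{th-main}(iii) against $\pi(dx)$ gives $a_1\le w\le A_1$. Hence
$\theta\le k_{R^2}\le1/\theta$, and $Q_{R^2}$ contracts oscillations by the
factor $1-\theta$. It follows that $k_t(\cdot,y)=Q_{t-R^2}k_{R^2}(\cdot,y)$ has
oscillation at most $\theta^{-1}(1-\theta)^{t/R^2-2}$.
\end{proof}

\begin{corollary}\label{cor-eig}
Let $P_t\psi=e^{-\lambda_\psi t}\psi$ for all $t$, where $\psi$ is normalized,
possibly complex, and not a multiple of $\phi$. Then
$\gamma=\mathrm{Re}\,\lambda_\psi-\lambda\ge\omega$. With
$\tau=\min\{R^2,1/\gamma\}$, we have, for some constant $\alpha$,
\[
|\psi|\le C\Lambda_\tau\le C(1+R^2|\lambda_\psi|)^\alpha\phi .
\]
\end{corollary}

\begin{proof}
Since $\lambda_\psi\ne\lambda$, the function $\psi$ is orthogonal to $\phi_*$.
Corollary \ref{cor-conv} then gives
$e^{-\gamma t}|\psi|\le Ce^{-\omega t}\phi$ for all large $t$, so
$\gamma\ge\omega$.

Let $t=\min\{t_0,1/\gamma\}\simeq\tau$. Letting $\sigma\to0$ in Proposition
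\ref{prop-key}(i) for $P^*$, Fatou's lemma gives
$\|p(t,x,\cdot)\|\le Ch(x)\Phi_x(t)^{-1/2}$. Hence
\[
|\psi(x)|\le e^{(\gamma+\lambda)t}\|p(t,x,\cdot)\|\le C\Lambda_\tau(x).
\]
Finally, $t\Phi_x'\le C\Phi_x$ and $\Phi_x(R^2)\simeq1$ imply
$\Phi_x(\tau)\ge c(\tau/R^2)^C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th-1} and \ref{th-2}]
Take $R=\diam/8$. Cutting off $Y$ and $V_0$ outside a neighborhood of
$\overline U$ does not affect $p$, and it makes
\[
\e(f,g)=\int\big(\nabla f\cdot\nabla g-(Yf)g-V_0fg\big)\,d\mu
\]
an adapted form satisfying Assumption A. The doubling and Poincar\'e
inequalities hold because the Ricci curvature is bounded below on bounded sets
\cite{SC}. In the case of Theorem \ref{th-2}, $\kappa=0$, $w=1$, and $D,C_P,H$
depend only on the dimension.

For $r\le R$, Lemma \ref{lem-chain}(i) and $\phi\simeq h$ show that the choices
of $x_r$ allowed in the two theorems change $\phi(x_r)$ only by a bounded
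factor. For $R^2\le t\le T$, respectively $R^2\le t\le\diam^2$, the same lemma
and doubling give $\Lambda_t\simeq\Lambda_{R^2}\simeq\phi$. The factors
$e^{\lambda t}$ are comparable to $1$ up to these times, and $d_U(x,y)^2/t$ is
bounded for $t\ge R^2$. Both theorems now follow from Theorem \ref{th-main} and
Corollaries \ref{cor-conv} and \ref{cor-eig}.
\end{proof}

\end{document}
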